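\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ta}{\widetilde\alpha}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Teissier's inequality for complete intersections]{Teissier's inequality and Varchenko's theorem for complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teissier conjectured, and Dirks and Musta\c t\u a proved, that the
minimal exponent of an isolated hypersurface singularity exceeds that
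of a hyperplane section by at least $1/(\theta+1)$, where $\theta$ is
the \L ojasiewicz exponent of the gradient. We extend this inequality
to local complete intersections of any codimension, with no
restriction on the singular locus. Unless the minimal exponent is
already attained off the hyperplane, the difference is at least the
reciprocal of the largest polar quotient. Equality occurs for cones of
every multidegree, and the bound makes Chen's inversion of adjunction
effective. For an isolated singularity, the role of $\theta$ is played
by the exponent in Kuo's criterion for sufficiency of jets.

We also extend Varchenko's theorem on $\mu$-constant deformations. The
minimal exponent, and hence the log canonical threshold, is constant
in a family of isolated complete intersection singularities as soon as
the Milnor numbers of all generic subsystems of the equations are
constant. The Milnor number of the singularity alone does not suffice.
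Both theorems are deduced from the position of the poles of a
two-variable zeta function of the hypersurface $\sum_iy_if_i=0$.
\end{abstract}
\maketitle

\section*{Introduction}

The minimal exponent refines the log canonical threshold of a
hypersurface and continues to distinguish singularities after they
have become rational \cite{Saito,MP,Survey}. Chen, Dirks,
Musta\c t\u a and Olano \cite{CDMO} defined it for a local complete
intersection $Z$ of codimension $r$ in a smooth variety $X$. The log
canonical threshold of $(X,Z)$ is $\min\{\ta(Z),r\}$. The scheme $Z$
is $k$-Du Bois exactly when $\ta(Z)\geq r+k$, and $k$-rational exactly
when this inequality is strict \cite{MP2,CDMO,CDM}. The invariant has
been computed for cones \cite{CDMcones}, and Lee \cite{Lee} treats
semi-quasihomogeneous and non-degenerate systems.

Two theorems relate the minimal exponent of an isolated hypersurface
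singularity to equisingularity theory. Varchenko \cite{Var} proved
that it is constant in $\mu$-constant families. Teissier \cite{Te80}
conjectured that
\[
\ta_x(f)\geq\ta_x(f|_H)+\frac1{\theta(f)+1}
\]
for a hyperplane $H$ through $x$, where $\theta(f)$ is the
\L ojasiewicz exponent of the gradient. Loeser \cite{Lo84} obtained
this with $\theta(f)$ rounded up, Elduque and Musta\c t\u a \cite{EM}
proved it for log canonical thresholds, and Dirks and Musta\c t\u a
\cite{DM} proved the conjecture. The proof in \cite{DM} rests on the
constancy of the spectrum in $\mu$-constant families, which ties it to
isolated singularities of one equation. For complete intersections,
the restriction and semicontinuity theorems are proved in \cite{CDMO},
and Chen \cite{Chen} gives a criterion for the restriction inequality
to be strict. To our knowledge, neither Teissier's inequality nor
Varchenko's theorem has been extended to higher codimension. This
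paper gives both extensions.

Let $Z$ be defined near $x$ by $f=(f_1,\dots,f_r)$, and let
$H=\{z=0\}$ be a smooth hypersurface through $x$ containing no
component of $Z$. We attach to $(Z,H)$ a finite set of \emph{polar
quotients}. These are the ratios $\ord f/\ord z$ along arcs which
generalize the branches of Teissier's polar curve
(Definition~\ref{d:polar-ci}). If $\kappa$ is the largest of them,
then
\[
\ta_x(Z)\geq\min\Bigl\{\ta_x(Z\setminus H),\
\ta_x(Z\cap H)+\frac1\kappa\Bigr\}
\]
(Theorem~\ref{t:ci}). Here $\ta_x(Z\setminus H)$ is the smallest
minimal exponent at the points of $Z\setminus H$ near $x$. If there
are no polar quotients, the three minimal exponents coincide. The
singular locus is arbitrary, so for $r=1$ this extends \cite{DM} to
non-isolated singularities.

When $x$ is an isolated singular point, $\kappa\leq\theta+1$, where
$\theta$ is the exponent in Kuo's condition \cite{Kuo}. For a
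hypersurface it is Teissier's exponent. Applying the inequality along
a flag gives
\[
\ta_x(Z)\geq\sum_{j=1}^{\dim X}\frac1{\theta_j+1},
\]
where $\theta_j$ is the exponent of the restriction of $f$ to the
$j$-dimensional member of the flag (Corollary~\ref{c:sum}).

The case without polar quotients leads to the theorem on families.
For an isolated complete intersection singularity, let $\mu_k$ be the
Milnor number of the germ cut out by $r-k$ general linear combinations
of the $f_i$. Parameswaran \cite{Para} used a sequence of this kind to
extend the L\^e--Ramanujam theorem. We prove that $\ta_x(Z)$ is
constant in every algebraic family in which $\mu_0,\dots,\mu_{r-1}$
are constant (Theorem~\ref{t:family}). Example~\ref{ex:jump} is a
family of cones over smooth varieties in which $\mu_0$ is constant and
the log canonical threshold jumps.

By \cite{CDMO}, the minimal exponent of $Z$ is that of the Cayley
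function $g=\sum_iy_if_i$ on the locus $y\neq0$. Its singularities are
in general not isolated, even modulo the scaling of $y$ and even if
those of $Z$ are. We therefore study the integrals of
$|g|^{2s}|z|^{2\lambda}$. A theorem of Davis, L\H orincz and Yang
\cite{DLY} provides a line of poles through $(-\ta(g),0)$. Work of
Sabbah \cite{Sab} and Maisonobe \cite{Mai} shows that its direction is
either vertical or given by a polar quotient; the relation between
such directions and discriminants also appears in \cite{Lo89}. We
follow this line to $\lambda=-1+1/N$, where the integral is the zeta
function of a cyclic cover branched along $H$, and apply the
restriction theorem on the cover.

For families, we exclude polar quotients by a form of Teissier's
principle of specialization of integral dependence \cite{Te73,GG}.
Its numerical input is the formula of Callejas-Bedregal, Caraballo,
Morgado and Seade \cite{CCMS} for the Milnor class of the Cayley
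hypersurface in terms of the $\mu_k$.

Dirks and Musta\c t\u a also bound $\ta_x(f)-\ta_x(f|_H)$ from above
when $H$ is general. We do not extend that bound here.

\section{The inequality for hypersurfaces}\label{s:hyp}

Let $Y$ be a smooth irreducible complex algebraic variety of dimension
$m$, with \'etale coordinates $x_1,\dots,x_{m-1},z$, and put
$H=\{z=0\}$. Let $g$ be a regular function on $Y$ and let $P\in H$ be
a zero of $g$. We assume that $g|_H$ does not vanish identically near
$P$. Write $\partial_j=\partial/\partial x_j$. Neighbourhoods are
taken in the classical topology, and arcs are holomorphic germs
defined on $(\C,0)$.

\subsection{Minimal exponents and zeta functions}

At a singular point $Q$ of $\{g=0\}$, the minimal exponent $\ta_Q(g)$
is the negative of the largest root of $b_{g,Q}(s)/(s+1)$, where
$b_{g,Q}$ is the local Bernstein--Sato polynomial. At all other points
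we put $\ta_Q(g)=\infty$. The function $Q\mapsto\ta_Q(g)$ takes
finitely many values and is lower semicontinuous in the Zariski
topology. It is unchanged by \'etale pull-back and by multiplication
of $g$ by a unit, and it is at least the log canonical threshold. The
restriction theorem \cite[Theorem~E]{MP} states that
\begin{equation}\label{f:restriction}
\ta_P(g|_H)\leq\ta_P(g).
\end{equation}
We also put
\[
\ta_P(g;Y\setminus H)=\liminf_{Q\to P,\ Q\notin H}\ta_Q(g),
\]
which is at least $\ta_P(g)$ by semicontinuity.

For a smooth function $\varphi$ with compact support in a coordinate
chart, the reduced zeta function is
\[
\zeta_g(s;\varphi)=\frac1{\Gamma(s+1)}\int|g|^{2s}\varphi\,dV,
\]
where $dV$ is Lebesgue measure. It extends meromorphically to $\C$.
The Gamma factor removes the simple poles at the negative integers,
which are present even when $\{g=0\}$ is smooth. We use the following
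theorem, due to Loeser \cite{Lo85} for isolated singularities.

\begin{theorem}[Davis--L\H orincz--Yang \cite{DLY}]\label{t:DLY}
Let $U$ be an open subset of a coordinate chart, and let
$\alpha=\min_{Q\in U}\ta_Q(g)$. For every $\varphi\in C_c^\infty(U)$,
the function $\zeta_g(s;\varphi)$ is holomorphic on
$\operatorname{Re}s>-\alpha$. If $\alpha<\infty$, it has a pole at
$-\alpha$ for some such $\varphi$.
\end{theorem}

\subsection{Polar quotients}

For an arc $\gamma$, write $\ord_\gamma$ for the order of vanishing of
a function composed with $\gamma$.

\begin{definition}\label{d:polar}
An arc $\gamma$ with centre $\gamma(0)\in H\cap\{g=0\}$ is
\emph{polar} for $(g,z)$ if $g\circ\gamma\neq0$ and
\[
\ord_\gamma\partial_jg\geq\ord_\gamma g\qquad(1\leq j\leq m-1).
\]
Its \emph{quotient} is $\ord_\gamma g/\ord_\gamma z$. We write
$\cQ_P(g,z)$ for the set of numbers which, for every neighbourhood of
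$P$, are the quotient of a polar arc centred in that neighbourhood.
\end{definition}

For example, a branch through $P$ of the polar curve
$\partial_1g=\dots=\partial_{m-1}g=0$ which is not contained in
$\{g=0\}$ is a polar arc. Its quotient is the one studied in
\cite{Te77}.

\begin{lemma}\label{l:chain}
Along a polar arc, $z\circ\gamma\neq0$ and $z\,\partial_zg/g$ tends to
the quotient of $\gamma$. In particular,
\[
\ord_\gamma\partial_zg=\ord_\gamma g-\ord_\gamma z.
\]
\end{lemma}

\begin{proof}
If a prime denotes the derivative along the arc, then
\[
\frac{tg'}{g}=\sum_{j<m}\frac{\partial_jg}{g}\,tx_j'
+\frac{\partial_zg}{g}\,tz'.
\]
As $t\to0$, the left side tends to $\ord_\gamma g>0$ and the sum tends
to zero. Hence $z\circ\gamma\neq0$, and it remains to note that
$tz'/z$ tends to $\ord_\gamma z$.
\end{proof}

Let $W\subset T^*Y\times\C^2$ be the closure of the set of points
\[
\Bigl(Q,\ s\frac{dg}{g}+\lambda\frac{dz}{z},\ s,\ \lambda\Bigr),
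\qquad g(Q)z(Q)\neq0,
\]
and let $W_0=W\cap\{gz=0\}$.

\begin{lemma}\label{l:slopes}
Let $Q\in Y$ and $s\lambda\neq0$. There is a point
$(Q,\xi,s,\lambda)\in W_0$ if and only if $-\lambda/s$ is the quotient
of a polar arc centred at $Q$. Only finitely many numbers are
quotients of polar arcs in $Y$.
\end{lemma}

\begin{proof}
Take any point $(Q,\xi,s,\lambda)$ of $W_0$. By curve selection there
are an arc $\gamma$ centred at $Q$, not contained in $\{gz=0\}$, and
holomorphic germs $s(t),\lambda(t)$ with values $s,\lambda$ at $0$,
such that the covector $s(t)\,dg/g+\lambda(t)\,dz/z$ at $\gamma(t)$
tends to $\xi$. Its value on $\gamma'(t)$ is bounded, so its residue
vanishes:
\begin{equation}\label{f:residue}
s\ord_\gamma g+\lambda\ord_\gamma z=0.
\end{equation}
At least one of the two orders is positive. If $s\lambda\neq0$, both
are positive, and the components of the covector along the $dx_j$ show
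that the $\partial_jg/g$ are bounded on $\gamma$. Thus $\gamma$ is
polar, with quotient $-\lambda/s$.

Conversely, let $\gamma$ be polar with quotient $q$. Fix $s$ and put
$\lambda(t)=-sz\,\partial_zg/g$ along $\gamma$. The covector is then
$s\sum_j(\partial_jg/g)\,dx_j$, which converges, and
$\lambda(t)\to-sq$ by Lemma~\ref{l:chain}.

Finally, the image of $W_0$ in $\C^2$ is constructible. By
\eqref{f:residue} it lies in a countable union of lines through the
origin, hence in a finite union of them.
\end{proof}

Multiplying $g$ or $z$ by a unit translates $\xi$ and leaves
$(Q,s,\lambda)$ fixed. So $\cQ_P(g,z)$ depends only on the two
divisors, and not on their equations or on the coordinates.

The next theorem combines Sabbah's functional equation \cite{Sab} with
the description of its slopes in \cite{BMM,Mai}.

\begin{theorem}[Maisonobe \cite{Mai}]\label{t:Mai}
The image in $\C^2$ of each irreducible component of $W_0$ is a line
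through the origin. In a neighbourhood of $P$ there is a relation
\[
b(s,\lambda)\,g^sz^\lambda=A(s,\lambda)\cdot g^{s+1}z^{\lambda+1},
\]
where $A$ is a holomorphic differential operator depending
polynomially on $(s,\lambda)$, and $b$ is a product of affine linear
forms. The zero line of each factor is parallel to the image of a
component of $W_0$ which meets the fibre over $P$.
\end{theorem}

The points with $(s,\lambda)\neq(0,0)$ are dense in each of these
components, so they occur over every neighbourhood of $P$. By
Lemma~\ref{l:slopes}, the linear part of each factor of $b$ is
therefore proportional to $s$, to $\lambda$, or to $qs+\lambda$ with
$q\in\cQ_P(g,z)$.

\subsection{The zeta function in two variables}

Abbreviate
\[
\alpha_H=\ta_P(g|_H),\qquad\alpha=\ta_P(g),\qquad
\alpha^\circ=\ta_P(g;Y\setminus H),
\]
so that $\alpha_H\leq\alpha\leq\alpha^\circ$. Choose a coordinate ball
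$U$ around $P$ on which the relation of Theorem~\ref{t:Mai} holds. We
take it so small that $\alpha_H$, $\alpha$ and $\alpha^\circ$ are the
minima of the corresponding minimal exponents on $U\cap H$, $U$ and
$U\setminus H$. For $\varphi\in C_c^\infty(U)$ put
\[
\zeta(s,\lambda;\varphi)=\frac1{\Gamma(s+1)}
\int|g|^{2s}|z|^{2\lambda}\varphi\,dV.
\]
This function is holomorphic for $\operatorname{Re}s>0$ and
$\operatorname{Re}\lambda>-1$.

\begin{lemma}\label{l:poles}
The function $\zeta(s,\lambda;\varphi)$ extends meromorphically to
$\C^2$, and its poles form a locally finite union of lines. Moreover:
\begin{enumerate}
\item On each line of poles, one of the forms $s$, $\lambda$ and
$qs+\lambda$, with $q\in\cQ_P(g,z)$, is constant. No line
$\lambda=\lambda_0$ with $\operatorname{Re}\lambda_0>-1$ occurs.
\item If $s=-a-c\lambda$ is a line of poles, then
$\zeta(s,\lambda_0;\varphi)$ has a pole at $s=-a-c\lambda_0$ for all
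$\lambda_0$ outside a closed discrete subset of $\C$.
\item If $a$ is real and $s=-a$ is a line of poles, then
$a\geq\alpha^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar b$ and $\bar A$ be obtained from $b$ and $A$ by conjugating
their coefficients as polynomials in $(s,\lambda)$. For large real
parts,
\[
b\,\bar b\,|g|^{2s}|z|^{2\lambda}
=A\bar A\,\bigl(|g|^{2s+2}|z|^{2\lambda+2}\bigr).
\]
Repeated integration by parts continues the integral to $\C^2$, with
poles on the translates of $\{b\,\bar b=0\}$ by $(-j,-j)$, $j\geq0$.
These translates are locally finite, since $q>0$, and $1/\Gamma$ is
entire. A line $\lambda=\lambda_0$ with
$\operatorname{Re}\lambda_0>-1$ meets the domain of convergence. This
proves (1).

For (2), multiply $\zeta$ by the power of $s+a+c\lambda$ given by the
order of the pole. The product restricts to a nonzero meromorphic
function on the line. Discard its zeros and the points where the line
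meets other lines of poles.

For (3), suppose that $a<\alpha^\circ$. The Bernstein relation for $g$
continues $\zeta_g(s;\psi)$ to $\operatorname{Re}s>-|a|-1$ by finitely
many integrations by parts. Hence there is an integer $M$ such that
this continuation is valid for all $\psi$ of class $C^M$ supported in
a fixed compact neighbourhood of $\operatorname{supp}\varphi$ in $U$.
Its Laurent coefficients at $s=-a$ are distributions of order at most
$M$. By Theorem~\ref{t:DLY}, applied to $U\setminus H$, those of
negative index are supported on $H$.

For real $\lambda_0>M/2$, the function $\psi=|z|^{2\lambda_0}\varphi$
is of class $C^M$, and its derivatives of order at most $M$ vanish on
$H$. It is therefore annihilated by these distributions
\cite[Theorem~2.3.3]{Hor}. Thus
$\zeta(s,\lambda_0;\varphi)=\zeta_g(s;\psi)$ is holomorphic at $s=-a$
for every such $\lambda_0$. By (2), $s=-a$ is not a line of poles.
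\end{proof}

\begin{theorem}\label{t:hyp}
With the notation above:
\begin{enumerate}
\item if $\cQ_P(g,z)$ is nonempty and $\kappa$ is its largest element,
then
\[
\ta_P(g)\geq\min\Bigl\{\ta_P(g;Y\setminus H),\
\ta_P(g|_H)+\frac1\kappa\Bigr\};
\]
\item if $\cQ_P(g,z)$ is empty, then
$\ta_P(g|_H)=\ta_P(g)=\ta_P(g;Y\setminus H)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) we may assume that $\alpha<\alpha^\circ$, so that $\alpha$ is
finite. By Theorem~\ref{t:DLY} there is a $\varphi\in C_c^\infty(U)$
for which $\zeta(s,0;\varphi)$ has a pole at $s=-\alpha$. Some line of
poles of $\zeta(s,\lambda;\varphi)$ therefore passes through
$(-\alpha,0)$. By Lemma~\ref{l:poles}(1) and (3), it is neither
$\lambda=0$ nor $s=-\alpha$. Its equation is thus
\[
s=-\alpha-\frac\lambda q,\qquad q\in\cQ_P(g,z).
\]
Put $\lambda_N=-1+1/N$. Since the $\lambda_N$ are bounded,
Lemma~\ref{l:poles}(2) shows that $\zeta(s,\lambda_N;\varphi)$ has a
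pole at $-\alpha+(1-1/N)/q$ for all but finitely many positive
integers $N$.

Consider the smooth variety $\{w^N=z\}\subset Y\times\C$. Let $U_N$ be
the inverse image of $U$ in it, with coordinates
$x_1,\dots,x_{m-1},w$, and let $g_N$ and $\varphi_N$ be the pull-backs
of $g$ and $\varphi$. The substitution $z=w^N$ gives
\[
\zeta(s,\lambda_N;\varphi)=N\,\zeta_{g_N}(s;\varphi_N).
\]
The restriction of $g_N$ to $\{w=0\}$ is $g|_H$. By
\eqref{f:restriction}, the minimal exponent of $g_N$ is at least
$\alpha_H$ at the points of $U_N$ with $w=0$. At the other points the
cover is \'etale, and the minimal exponent is at least
$\alpha^\circ\geq\alpha_H$. Theorem~\ref{t:DLY} now excludes poles to
the right of $-\alpha_H$, so
\[
\alpha-\frac{1-1/N}{q}\geq\alpha_H.
\]
Letting $N\to\infty$ gives
$\alpha\geq\alpha_H+1/q\geq\alpha_H+1/\kappa$.

For (2) we must show that $\alpha^\circ\leq\alpha_H$, and may assume
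that $\alpha_H$ is finite. Choose $\psi\in C_c^\infty(U\cap H)$ such
that $\zeta_{g|_H}(s;\psi)$ has a pole at $-\alpha_H$, and extend it
to $\varphi\in C_c^\infty(U)$. Put
$R(s,\lambda)=(\lambda+1)\,\zeta(s,\lambda;\varphi)$. For
$\operatorname{Re}s>1$, the function $|g|^{2s}\varphi$ is of class
$C^1$, so it differs from its value at $z=0$ by $O(|z|)$. The integral
of $|z|^{2\lambda}$ over the unit disc is $\pi/(\lambda+1)$. Hence $R$
is holomorphic for $\operatorname{Re}s>1$ and
$\operatorname{Re}\lambda>-3/2$, and
\[
R(s,-1)=\pi\,\zeta_{g|_H}(s;\psi).
\]
In particular, $\lambda=-1$ is not a line of poles of $R$, and the
identity holds for all $s$ by continuation. Some line of poles of $R$
then passes through $(-\alpha_H,-1)$. As $\cQ_P(g,z)$ is empty, this
line is $s=-\alpha_H$, and Lemma~\ref{l:poles}(3) gives
$\alpha_H\geq\alpha^\circ$.
\end{proof}

\begin{remark}
Part (2) is close to the theorem of Dimca, Maisonobe, Saito and
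Torrelli \cite{DMST} that the $V$-filtration commutes with restriction
to a transversal section.
\end{remark}

\section{Complete intersections}\label{s:ci}

Let $X$ be a smooth irreducible variety of dimension $n$, with \'etale
coordinates $x_1,\dots,x_{n-1},z$ centred at $x$, and put
$H=\{z=0\}$. Let $f=(f_1,\dots,f_r)$ be regular functions vanishing at
$x$, and assume that $f|_H$ is not identically zero near $x$. We allow
tuples that are not regular sequences, since we shall restrict $f$ to
subvarieties of dimension less than $r$.

\subsection{The Cayley function}

On $Y=X\times(\C^r\setminus\{0\})$ consider
\[
g=y\cdot f=\sum_{i=1}^ry_if_i.
\]
The singular points of $\{g=0\}$ are the pairs $(p,y)$ with $f(p)=0$
and $y\cdot df_p=0$. Put
\[
\ta_p(f)=\min_{y\neq0}\ta_{(p,y)}(g),\qquad
\ta_x(f;X\setminus H)=\liminf_{p\to x,\ p\notin H}\ta_p(f).
\]
The number $\ta_{(p,y)}(g)$ is unchanged when $y$ is rescaled. Since
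$\PP^{r-1}$ is proper, $\ta_p(f)$ is lower semicontinuous in the
Zariski topology, and
\begin{equation}\label{f:off}
\ta_x(f;X\setminus H)
=\min_{y\neq0}\ta_{(x,y)}\bigl(g;Y\setminus\{z=0\}\bigr).
\end{equation}

If $f$ is a regular sequence with zero scheme $Z$, then $\ta_p(f)$ is
the local minimal exponent $\ta_p(Z)$, by \cite[Theorem~1.1]{CDMO}. If
in addition $H$ contains no component of $Z$, then $\ta_x(f|_H)$ is
the minimal exponent of $Z\cap H$ as a subscheme of $H$.

\begin{definition}\label{d:polar-ci}
Put $\ord_\gamma f=\min_i\ord_\gamma f_i$. An arc $\gamma$ centred in
$H\cap\{f=0\}$ is \emph{polar} for $(f,z)$ if $f\circ\gamma\neq0$ and
there is a holomorphic germ $y(t)$, with values in $\C^r$, such that
\[
\ord\bigl(y\cdot f(\gamma)\bigr)=\ord_\gamma f
\leq\ord\bigl(y\cdot\partial_jf(\gamma)\bigr)
\qquad(1\leq j\leq n-1).
\]
Its quotient is $\ord_\gamma f/\ord_\gamma z$. The set $\cQ_x(f,z)$ of
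\emph{polar quotients} at $x$ consists of the numbers which occur as
quotients of polar arcs centred in every neighbourhood of $x$.
\end{definition}

The equality in the definition forces $y(0)\neq0$. Since
$\partial g/\partial y_i=f_i$, the conditions say exactly that
$(\gamma,y)$ is a polar arc for $(g,z)$, and the two quotients agree.
Normalizing $|y(0)|=1$ and using the compactness of the sphere, we get
\begin{equation}\label{f:union}
\cQ_x(f,z)=\bigcup_{y\neq0}\cQ_{(x,y)}(g,z).
\end{equation}
This set is finite by Lemma~\ref{l:slopes}. Multiplying $f$ by an
invertible matrix changes $g$ by an automorphism of $Y$ over $X$. For
a complete intersection, the polar quotients thus depend only on the
subschemes $Z$ and $H$ of $X$.

\begin{theorem}\label{t:ci}
With the notation above:
\begin{enumerate}
\item if $\cQ_x(f,z)$ is nonempty and $\kappa$ is its largest element,
then
\[
\ta_x(f)\geq\min\Bigl\{\ta_x(f;X\setminus H),\
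\ta_x(f|_H)+\frac1\kappa\Bigr\};
\]
\item if $\cQ_x(f,z)$ is empty, then
$\ta_x(f|_H)=\ta_x(f)=\ta_x(f;X\setminus H)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The restriction of $g$ to $\{z=0\}$ is the Cayley function of $f|_H$.
Apply Theorem~\ref{t:hyp} at each point $(x,y)$. In case (1), by
\eqref{f:off} and \eqref{f:union}, either part of that theorem bounds
$\ta_{(x,y)}(g)$ from below by the stated minimum. In case (2), its
second part applies for every $y$. Now take the minimum over $y$.
\end{proof}

\begin{remark}
Since $\kappa$ is finite, $\ta_x(Z\setminus H)>\ta_x(Z\cap H)$ implies
$\ta_x(Z)>\ta_x(Z\cap H)$. This is Chen's inversion of adjunction
\cite{Chen}. The theorem adds a lower bound for the difference.
\end{remark}

\subsection{Isolated singularities}

For a linear map $A:\C^n\to\C^r$, put $\nu(A)=\min_{|y|=1}|y\cdot A|$.
Thus $\nu(A)>0$ exactly when $A$ is surjective. Let $\theta(f)$ be the
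infimum of the numbers $\theta\geq0$ for which there is a constant
$c>0$ with
\begin{equation}\label{f:Kuo}
|f(p)|+|p|\,\nu(df_p)\geq c\,|p|^{\theta+1}
\end{equation}
for all $p$ near $x$. Here $|p|$ is the norm in the chosen
coordinates. This is a form of Kuo's condition \cite{Kuo}. For $r=1$
one has $|f|\leq C|p|\,|df|$ near $x$, so $\theta(f)$ is the
\L ojasiewicz exponent of the gradient.

Suppose that $f$ defines an isolated complete intersection
singularity, with Tjurina number $\tau$. The submodule of
$\cO_{X,x}^r$ generated by the partial derivatives of $f$ and by
$(f_1,\dots,f_r)\cO_{X,x}^r$ has colength $\tau$, so it contains
$\mathfrak m_x^\tau\cO_{X,x}^r$. Pairing with a unit vector $y$ gives
$|p|^\tau\leq C(|f|+|y\cdot df|)$. Hence $\theta(f)\leq\tau$.

\begin{theorem}\label{t:isolated}
If $\theta(f)$ is finite, then every polar quotient at $x$ is at most
$\theta(f)+1$, and
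\[
\ta_x(f)\geq\ta_x(f|_H)+\frac1{\theta(f)+1}.
\]
In particular, for an isolated complete intersection singularity
$(Z,x)$ and a smooth hypersurface $H$ through $x$ containing no
component of $Z$,
\[
\ta_x(Z)\geq\ta_x(Z\cap H)+\frac1{\theta(f)+1}
\geq\ta_x(Z\cap H)+\frac1{\tau+1}.
\]
\end{theorem}

\begin{proof}
Let $\gamma$ be a polar arc centred in a neighbourhood on which
\eqref{f:Kuo} holds, with $y(t)$ as in Definition~\ref{d:polar-ci}.
Put $a=\ord_\gamma f$ and $b=\ord_\gamma z$, and let $e$ be the
smallest order of a coordinate along $\gamma$. Then $0\leq e\leq b$.
By Lemma~\ref{l:chain}, $y\cdot\partial_zf$ has order $a-b$ along the
arc, while the $y\cdot\partial_jf$ have order at least $a$. The left
side of \eqref{f:Kuo} is therefore $O(|t|^{a-b+e})$. It follows that
$a-b\leq\theta e\leq\theta b$, that is, $a/b\leq\theta+1$.

By \eqref{f:Kuo}, the hypersurface $\{g=0\}$ is smooth over a
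punctured neighbourhood of $x$. Hence $\ta_x(f;X\setminus H)=\infty$,
and Theorem~\ref{t:ci} gives the inequality. If there are no polar
quotients, both sides are infinite.
\end{proof}

\begin{corollary}\label{c:sum}
Let $x\in L_1\subset\dots\subset L_n=X$ be smooth subvarieties with
$\dim L_j=j$, such that $f|_{L_1}$ is not identically zero near $x$.
Put $\theta_j=\theta(f|_{L_j})$. Then
\[
\ta_x(f)\geq\sum_{j=1}^n\frac1{\theta_j+1}.
\]
\end{corollary}

\begin{proof}
For $j\geq2$ one has
$\ta_x(f|_{L_j})\geq\ta_x(f|_{L_{j-1}})+1/(\theta_j+1)$. This is
Theorem~\ref{t:isolated} if $\theta_j$ is finite, and follows from
\eqref{f:restriction} otherwise. On the curve $L_1$, with local
parameter $t$, write $f=t^av(t)$ with $v(0)\neq0$. Then
$\theta_1+1=a$. The Cayley function $t^a\,(y\cdot v)$ defines a
divisor with normal crossings and multiplicities $a$ and $1$. Its log
canonical threshold, and hence its minimal exponent, is at least
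$1/a$.
\end{proof}

For an isolated complete intersection singularity and a general flag,
all the $\theta_j$ are finite. If the sum exceeds $r+k$, the
singularity is $k$-rational.

\subsection{Examples}

\begin{example}[Cones]\label{ex:cones}
Let $f_1,\dots,f_r$ be general forms of degrees
$2\leq d_1\leq\dots\leq d_r$ in $n>d_1+\dots+d_r$ variables, and let
$H$ be a general hyperplane through the origin. The function
$|f|+\nu(df)$ is positive on the unit sphere, and scaling gives
$\theta(f)+1\leq d_r$. By \cite{CDMcones},
\[
\ta_0(Z)=r+\frac{n-d_1-\dots-d_r}{d_r},
\]
and the same formula with $n-1$ gives $\ta_0(Z\cap H)$. The difference
is $1/d_r$. Thus Theorems~\ref{t:ci} and~\ref{t:isolated} are sharp for
every multidegree. If all the degrees are equal, equality also holds
in Corollary~\ref{c:sum} for a general flag.
\end{example}

\begin{example}[A non-isolated singularity]
Let $g$ be a form of degree $d\geq4$ in three variables which defines
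a curve with at least one node and no other singularities. Let $H$ be
a general plane through the origin. Then
\[
\ta_0(g|_H)=\frac2d,\qquad\ta_0(g)=\frac3d,\qquad
\ta_0(g;\C^3\setminus H)=1.
\]
A polar arc is centred at a singular point of $g|_H$, hence at the
origin. Euler's relation and Lemma~\ref{l:chain} show that its
quotient is $d$. So equality holds in Theorem~\ref{t:hyp}(1), although
$\theta(g)=\infty$.
\end{example}

\begin{example}[A special hyperplane]
For $g=x_1z+x_1^3$, the weighted Euler relation shows that the only
polar quotient is $3/2$, whereas $\theta(g)+1=2$.
Theorem~\ref{t:hyp}(1) is the equality $1=\frac13+\frac23$. Polar
quotients can therefore improve on Teissier's bound even for an
isolated hypersurface singularity.
\end{example}

\section{Families with constant Milnor numbers}\label{s:families}

Let $(Z,x)\subset X$ be an isolated complete intersection singularity
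defined by $f=(f_1,\dots,f_r)$; smooth germs are allowed. For
$0\leq k\leq r-1$, a general choice of $r-k$ linear combinations of
the $f_i$ again defines such a singularity. Denote its Milnor number
by $\mu_k$. If $df_x$ has corank $c$, then $\mu_k=0$ for $k\geq c$.

\subsection{A multiplicity of the Cayley hypersurface}

Choose a coordinate ball $B$ around $x$ containing no other singular
point of $Z$. Put $M=B\times\PP^{r-1}$ and $d=\dim M=n+r-1$, and let
$h=c_1(\cO_{\PP^{r-1}}(1))$. The singular scheme of the hypersurface
$\{y\cdot f=0\}\subset M$ is the zero scheme of the section
\[
\sigma=(f,\ y\cdot df)\quad\text{of}\quad
E=\cO^{\oplus r}\oplus\cO(1)^{\oplus n}.
\]
Its blow-up $\pi$ is the closure of the graph of $\sigma$ in the
bundle $\PP(E)$ of lines in $E$. The exceptional divisor $D$ is
compact, and $\cO(-D)$ is the restriction of $\cO_{\PP(E)}(1)$. The
bundle $E^\vee(2)$ is ample on $\PP^{r-1}$. Hence the class
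\[
\eta=2h-D
\]
is ample on every compact subvariety of the blow-up which lies over a
point of $B$. Define
\[
e(Z,x)=\sum_{a=0}^{d-1}\int_D\eta^a(2h)^{d-1-a}.
\]
Since $h$ is nef, $e(Z,x)>0$ when $x$ is singular. At a smooth point
$D$ is empty and $e(Z,x)=0$.

\begin{lemma}\label{l:e}
The number $e(Z,x)$ depends only on $n$, $r$ and
$\mu_0,\dots,\mu_{r-1}$.
\end{lemma}

\begin{proof}
Let $\hat\mu$ be the constructible function on $\{y\cdot f=0\}$ with
value $(-1)^{d-1}(\chi(F)-1)$, where $F$ is the local Milnor fibre. It
is supported on $\{x\}\times\PP^{r-1}$. Let $c_*$ denote MacPherson's
transformation. By \cite[Theorem~3.6]{CCMS}, in the homology of
$\PP^{r-1}$,
\[
(1+h)^{-1}\cap c_*(\hat\mu)
=\mu_0[pt]+\sum_{k=1}^{r-1}(-1)^k\mu_k\,(1+h)^{k-1}\cap[\PP^k].
\]
On the other hand, $D$ represents the projectivized characteristic
cycle of $\hat\mu$ \cite[Corollary~2.4]{PP}, which gives
\[
c_*(\hat\mu)=(-1)^{d-1}(1+h)^r\cap
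\pi_*\bigl((1+h-D)^{-1}\cap[D]\bigr).
\]
This is a form of Aluffi's formula \cite{Aluffi}; the factor $(1+h)^r$
is $c(TM)$. The classes $\pi_*((h-D)^a\cap[D])$ have different
dimensions for different $a$. The two formulas therefore express each
of them in terms of the $\mu_k$. Since $\eta=(h-D)+h$, these classes
determine $e(Z,x)$.
\end{proof}

\subsection{Absence of polar quotients}

Let $S$ be a smooth connected algebraic curve. Let
$f=(f_1,\dots,f_r)$ now be regular functions on a Zariski
neighbourhood of $\{x\}\times S$ in $X\times S$, vanishing on
$\{x\}\times S$. Assume that, for every $u\in S$, the restriction
$f_u$ defines an isolated complete intersection singularity $(Z_u,x)$
of codimension $r$. Write $\mu_k(u)$ for its Milnor numbers.

\begin{proposition}\label{p:nopolar}
Suppose that $\mu_0(u),\dots,\mu_{r-1}(u)$ are independent of $u$. Let
$u_0\in S$, and let $z$ be a local parameter of $S$ at $u_0$. Then:
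\begin{enumerate}
\item near $(x,u_0)$, the fibres $Z_u$ are smooth away from
$\{x\}\times S$;
\item the set $\cQ_{(x,u_0)}(f,z)$ is empty.
\end{enumerate}
\end{proposition}

\begin{proof}
Use $z$ to identify a neighbourhood of $u_0$ with a disc $\Delta$
centred at $0$. Choose the ball $B$ so that $Z_0\setminus\{x\}$ is
smooth on its closure. On $M\times\Delta$, let $\mathcal J$ be the
ideal of the zero scheme of $\sigma=(f,\ y\cdot d_Xf)$, where $d_X$ is
the differential along $X$. After shrinking $\Delta$, the section
$\sigma$ has no zeros over $\partial B\times\Delta$. Its zero scheme
is then proper over $\Delta$. For each $u$, the singular points of
$Z_u$ in $B$ form a compact analytic subset of $B$, hence a finite
set.

Let $\widetilde M\subset\PP(E)\times\Delta$ be the blow-up of
$\mathcal J$. Its exceptional divisor $D$ is proper over $\Delta$.
Put $\eta=2h-D$ as before. The fibre over $u$ is a Cartier divisor,
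with cycle
\[
[\widetilde M_u]=[M'_u]+V_u.
\]
Here $M'_u$ is the blow-up of $M$ along the zero scheme of $\sigma_u$,
and $V_u$ is an effective $d$-cycle whose components are the
components of $D$ lying over $u$. Shrinking $\Delta$ again, we have
$V_u=0$ for $u\neq0$.

Since $D$ is proper over $\Delta$, the intersection number
\[
\sum_{a=0}^{d-1}\int D\cdot\widetilde M_u\cdot\eta^a(2h)^{d-1-a}
\]
is independent of $u$. The contribution of $M'_u$ is the sum of the
numbers $e(Z_u,p)$ over the singular points $p\in B$. Each component
of $V_u$ is compact and lies over a point of $B$. As $D=2h-\eta$ and
$h^d=0$, the contribution of $V_u$ is
\[
\int_{V_u}\bigl((2h)^d-\eta^d\bigr)=-\int_{V_u}\eta^d.
\]
Comparing $u\neq0$ with $u=0$, we obtain
\begin{equation}\label{f:conservation}
e(Z_0,x)-e(Z_u,x)=\sum_{p\neq x}e(Z_u,p)+\int_{V_0}\eta^d.
\end{equation}
The left side is zero by Lemma~\ref{l:e}. Every singular point
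$p\neq x$, and every component of $V_0$, contributes a positive amount
to the right side. This proves (1), and shows that no component of $D$
lies in a fibre over $\Delta$.

For (2), work in a chart $y_i=1$ of $\PP^{r-1}$ and put $G=y\cdot f$.
In this chart $\mathcal J$ is generated by $G$ and its derivatives
with respect to the coordinates $v_1,\dots,v_d$ of $M$. Let $\rho$ be
the normalized blow-up of $\mathcal J$. The function $z$ is
nonconstant on each component of its exceptional divisor. At a general
point of such a component there are therefore local coordinates
$(w,z,\dots)$ in which the component is $\{w=0\}$, and $\mathcal J$
pulls back to $(w^\ell)$ for some $\ell$. Differentiating with respect
to $z$ in these coordinates gives
\[
(\partial_zG)\circ\rho=\partial_z(G\circ\rho)
-\sum_{j=1}^d\Bigl(\frac{\partial G}{\partial v_j}\circ\rho\Bigr)\,
\partial_z(v_j\circ\rho).
\]
Every term on the right is divisible by $w^\ell$. By normality,
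$(\partial_zG)\circ\rho$ belongs everywhere to the invertible ideal
generated by $\mathcal J$. An arc not contained in the zero set of
$\mathcal J$ lifts through $\rho$ after a ramified change of
parameter. Along every such arc we thus have
\[
\ord\partial_zG\geq\ord\mathcal J.
\]
Along a polar arc, however, Definition~\ref{d:polar-ci} gives
$\ord\mathcal J=\ord G$, while Lemma~\ref{l:chain} gives
$\ord\partial_zG=\ord G-\ord z<\ord G$. So no polar arc is centred in
$B\times\{0\}$.
\end{proof}

\subsection{Constancy of the minimal exponent}

\begin{theorem}\label{t:family}
If $\mu_0(u),\dots,\mu_{r-1}(u)$ are independent of $u\in S$, then so
is $\ta_x(Z_u)$. In particular, the log canonical threshold of
$(X,Z_u)$ at $x$ is constant.
\end{theorem}

\begin{proof}
Let $\beta$ be the value of $\ta_{(x,u)}(f)$ for general $u\in S$. Fix
$u_0\in S$ and put $H=X\times\{u_0\}$. By
Proposition~\ref{p:nopolar}(2) and Theorem~\ref{t:ci}(2),
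\[
\ta_x(Z_{u_0})=\ta_{(x,u_0)}(f|_H)
=\ta_{(x,u_0)}\bigl(f;(X\times S)\setminus H\bigr).
\]
By Proposition~\ref{p:nopolar}(1), near $(x,u_0)$ the minimal exponent
of $f$ is infinite off $\{x\}\times S$. The last term is therefore
$\beta$.
\end{proof}

For $r=1$ this is Varchenko's theorem. For $r\geq2$, the constancy of
$\mu_0$ is not enough.

\begin{example}\label{ex:jump}
Let $b>a\geq n\geq3$, and let $Z_u\subset\C^n$ be defined by
\[
f_1=x_1^a+\dots+x_{n-1}^a+ux_n^a
\]
and a fixed general form $f_2$ of degree $b$. For $u$ near $0$, the
scheme $Z_u$ is the cone over a smooth complete intersection of type
$(a,b)$. Hence $\mu_0(u)$ is constant \cite{GH}.

For $u\neq0$, the ideal $(f_1,f_2)$ lies between $(f_1)$ and
$\mathfrak m_0^a$, and both have log canonical threshold $n/a$. So
$\ta_0(Z_u)=n/a$. For $u=0$, the monomial valuation with weights
$(1/a,\dots,1/a,1/b)$ takes the value $1$ on the ideal, and
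\[
\ta_0(Z_0)\leq\frac{n-1}a+\frac1b<\frac na.
\]
The jump is detected by $\mu_1$, which equals $(a-1)^n$ for $u\neq0$
and $(a-1)^{n-1}(b-1)$ for $u=0$.
\end{example}

\end{document}
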